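# Straight corridors are optimal for persistence and invasion in periodic planar landscapes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask how a given amount of favourable habitat should be arranged in a periodic planar landscape to maximize the growth rate or the invasion speed of a Fisher–KPP population. Computations of Roques–Hamel and Kao–Lou–Yanagida indicate that the optimum for persistence is often a straight strip. We prove that the strip is the unique global optimum for both quantities under explicit conditions. In a square cell, these conditions hold on an interval of habitat fractions for every period and every contrast. For large periods, we prove that the strip is the unique fastest habitat along a lattice axis for every habitat fraction, including fractions for which it is not optimal for persistence.

## 1. Introduction

### The problem

Consider the equation $n_t=\Delta n+n(\mu(x,y)-n)$ in $\mathbb R^2$, where $\mu$ has period $L$ in $x$ and period $\ell L$ in $y$, with $\ell\ge1$. Fix $\mu^-<\mu^+$ and a habitat fraction $\theta\in(0,1)$. Let $\mathcal M$ be the set of measurable periodic functions with $\mu^-\le\mu\le\mu^+$ and mean $\theta\mu^++(1-\theta)\mu^-$.

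For $p\in\mathbb R^2$, let $k(p;\mu)$ be the periodic principal eigenvalue of $\Delta+2p\cdot\nabla+|p|^2+\mu$. The population persists exactly when the growth rate
$$k(\mu):=k(0;\mu)=\max_u\frac{\int(\mu u^2-|\nabla u|^2)}{\int u^2}$$
is positive. In that case the minimal speed of pulsating fronts in the direction $e$ is [1]
$$c^*(e;\mu)=\min_{\lambda>0}k(\lambda e;\mu)/\lambda .$$
As in [6], we use this formula for discontinuous $\mu$ as well. We set $c^*=0$ if $k(\mu)\le0$. The problem is to maximize $k$ and $c^*$ over $\mathcal M$.

### Previous results

In one dimension a single patch is best. For persistence, see [1, 4, 14]. For the speed, El Smaily, Hamel and Roques [6] proved that splitting a patch into two halves slows the invasion when $\theta>3/4$. Nadin [16] then proved that Schwarz rearrangement always increases the speed.

In two dimensions, Steiner symmetrization increases $k$ [1], but does not identify the maximizer. The computations of Roques and Hamel [17] produce disc-like or stripe-shaped optima. Kao, Lou and Yanagida [10] studied the Neumann problem in a rectangle. Their local analysis and simulations indicate that a strip is optimal once the habitat is large enough. Rigorous results on optimizers include the non-optimality of exact balls [11], asymptotic shapes for small habitats [7, 19], and free boundary regularity for related control problems [8]. The speed has been maximized among media assumed to depend on one variable [12].

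For the related one-phase problems in an infinite strip or cylinder, flat optimizers are known at large volume. See Buttazzo–Velichkov [3] for the first eigenvalue and Liang–Wang [13] for torsion. To my knowledge, no maximizer of $k$ or $c^*$ in a square cell had been identified for any values of the parameters.

### Results

A *corridor* is a function equal to $\mu^+$ on a strip $\{|y-y_0|<\theta\ell L/2\}$ of the torus and to $\mu^-$ elsewhere. When $\ell=1$, vertical strips also count as corridors. Put
$$M=(\mu^+-\mu^-)L^2,\qquad V=\theta\ell,\qquad W=(1-\theta)\ell,\qquad V_0=\frac3{2\pi}=0.47746\ldots$$
The growth rate of a corridor is $k_0=\mu^+-4\alpha^2/L^2$, where $\alpha\in(0,\frac\pi{2V})$ and $\beta>0$ solve
$$\alpha^2+\beta^2=M/4,\qquad \alpha\tan\alpha V=\beta\tanh\beta W. \tag{1}$$
We say that *the corridor is optimal* if both of the following hold for all $\mu\in\mathcal M$.

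* $k(\mu)\le k_0$, with equality exactly for corridors.
* If $k_0>0$, then $c^*(e;\mu)\le2\sqrt{k_0}$ for every unit vector $e$, with equality exactly when $\mu$ is a corridor parallel to $e$.

**Theorem 1.**

(a) *If $V\ge0.575$ and $W\ge V_0$, the corridor is optimal for every $M>0$.*

(b) *In a square cell, for every $M>0$, the corridor is optimal for all $\theta$ in an interval of positive length. Explicit intervals are listed in Section 6.*

(c) *In a square cell, the corridor is optimal for each $\theta\in(V_0,1-V_0)$ when $M$ is small enough, and for each $\theta\in[0.575,1-1/\pi)$ when $M$ is large enough.*

For example, when $\ell=2$, part (a) covers $0.288\le\theta\le0.761$ for all $L$ and $\mu^\pm$. By reflection, the theorem also solves the Neumann problem in a rectangle in these ranges: the optimal habitats are the strips along a shorter side.

The constant $0.575$ cannot be lowered below $\pi/j_{0,1}^2=0.543\ldots$ Indeed, for smaller $V$ a disc of the same area fits in the cell and has a lower Dirichlet eigenvalue than the strip. It therefore has a larger growth rate when $M$ is large. The speed behaves differently.

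**Theorem 2.** *For every $\theta\in(0,1)$ and every $\ell$ there is a constant $C$ with the following property. If $M\ge C$ and $\mu^+L^2\ge C$, then $c^*(e_1;\mu)\le2\sqrt{k_0}$ for all $\mu\in\mathcal M$, with equality exactly for corridors parallel to $e_1=(1,0)$.*

Thus in the plane, unlike on the line, the fastest habitat can differ from the most persistent one.

Theorem 1 follows from an explicit criterion.

**Theorem 3.** *The corridor is optimal if both of the following conditions hold.*

**(A)** *We have $\alpha^2<28$ and $V>V_\alpha:=V_0/\sqrt{1-\alpha^2/28}$. If $V_\alpha>\ell/2$, we also have*
$$\pi(V-V_\alpha)>\log\frac{\ell^2}{4V_\alpha W}.$$

**(B)** *Either $W\ge V_0$, or $1/\pi<W<V_0$ and*
$$\int_{1/\pi}^W\Big(1-\frac1{\pi v}\Big)\sinh^2(\beta v)\,dv\ \ge\ \frac{\sinh^2(\beta/\pi)}{6\pi}.$$

These conditions are sufficient only. We do not determine the whole phase diagram.

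Symmetrization alone cannot prove Theorem 3, because the small superlevel sets of the corridor's eigenfunction are thin strips, which are far from isoperimetric. Instead we cut an optimal eigenfunction along the habitat boundary and bound the energy on each side separately. Both bounds rest on the inequality of the next section. All numerical checks in the paper are evaluations of elementary functions at finitely many points.

## 2. An inequality on a half-strip

Define
$$\rho(w)=\frac{\cos w}{\sin w-w\cos w}\quad(0<w\le\pi),\qquad \rho(w)=-\frac1\pi\quad(w\ge\pi).$$
Put $\rho_\alpha(w)=\alpha^3\rho(\alpha w)$, with limit $\rho_0(w)=3/w^3$, and
$$\vartheta(A)=\sqrt{V_0^2+A^2/28}.$$
In this section $\alpha\ge0$ is arbitrary.

**Proposition 4.** *Let $f\ge0$ be Lipschitz with compact support in $[0,B]\times[0,\infty)$, and let $v=|\{f>0\}|>0$. If $0<b\le B$ and $A:=\alpha v/b\le\pi/2$, then*
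$$\frac{\vartheta(A)^2b^4}{v^2}\int f_x^2+\int f_y^2-\alpha^2\int f^2\ \ge\ \frac{\rho_\alpha(v/b)}b\Big(\int f\Big)^2. \tag{2}$$

No boundary condition is imposed on the three sides. For $B\ge1$, the choice $\alpha=0$, $b=\min(1,\sqrt{v/V_0})$ gives
$$\int(2f-|\nabla f|^2)\le\max\Big(\frac{v^3}3,\frac{v^2}{2\pi}\Big). \tag{3}$$

We need three lemmas in one variable.

**Lemma 5.** *If $f\ge0$ is Lipschitz with compact support in $[0,\infty)$ and $|\{f>0\}|=w>0$, then $\int(f'^2-\alpha^2f^2)\ge\rho_\alpha(w)(\int f)^2$.*

*Proof.* By rearrangement we may assume that $f$ is nonincreasing. By continuity we may assume $\alpha>0$.

Suppose $\alpha w\le\pi$. On $[0,w]$ write $f=c\phi+g$, where $\phi=\cos\alpha y-\cos\alpha w$ and $\int g=0$. The cross term in the quadratic form vanishes, since $\phi''+\alpha^2\phi$ is constant and $\phi'(0)=g(w)=0$. The form is nonnegative on $g$ by Poincaré's inequality. On $\phi$ it equals $\rho_\alpha(w)(\int\phi)^2$.

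Suppose $\alpha w>\pi$. We follow Carlen and Loss [5]. Let $w_0=\pi/\alpha$, $a_0=\int_0^{w_0}f$ and $a=\int f$. Poincaré's inequality gives $\int_0^{w_0}(f'^2-\alpha^2f^2)\ge-\alpha^2a_0^2/w_0$. Monotonicity gives $\int_{w_0}^\infty f^2\le a_0(a-a_0)/w_0$. So the form is at least $-\alpha^2a_0a/w_0\ge-\alpha^3a^2/\pi$. ∎

**Lemma 6.** *Let $\psi(s)=\inf_{w>0}(s^2\rho(w)+w)$ for $s\ge0$. Then $\psi$ is strictly concave, $\psi(0)=0$, and $\max\psi=\psi(1)=\pi/2$. For $0\le h\le1$, the interval $\{\psi\ge h\pi/2\}=[s_-(h),s_+(h)]$ has length at least $2.8\sqrt{1-h}$.*

*Proof.* On $(0,\pi)$ we have $\rho'(w)=-(1-w\cot w)^{-2}$, and $1-w\cot w$ increases from $0$ to $\infty$. Hence the graph of $\psi$ is parametrized by
$$s=1-w\cot w,\qquad \psi=w+s\cot w,\qquad \psi'(s)=2\cot w .$$
This proves the first assertions.

With $\tau=-\cot w$ we have $s=1+\tau(\pi/2+\arctan\tau)$, which is increasing and convex in $\tau$. Thus $-\psi''=2\,d\tau/ds$ is decreasing, and equals $4/\pi$ at $s=1$. By Taylor's formula,
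$$\frac{\pi/2-\psi(s)}{(s-1)^2}\ \text{ is decreasing, with value }2/\pi\text{ at }s=1. \tag{4}$$
The parameter values $w=0.61,\ 2.1,\ 2.2465$ give
$$(s,\psi)=(0.1272\ldots,\,0.792\ldots),\quad(2.2281\ldots,\,0.796\ldots),\quad(2.8007\ldots,\,0.001\ldots).$$
Therefore $s_-(\frac12)<0.128$, $s_+(\frac12)>2.228$ and $s_+(0)>2.8$.

The length $s_+-s_-$ is concave in $h$. For $h\le\frac12$ it is thus at least $2.8(1-h/2)\ge2.8\sqrt{1-h}$. For $h\ge\frac12$, (4) gives
$$s_+-1\ge\tfrac\pi2\sqrt{1-h},\qquad 1-s_-\ge0.872\sqrt2\,\sqrt{1-h}.$$
The two coefficients add up to more than $2.8$. ∎

**Lemma 7.** *For $0<A<\pi/2$ there are $t_0,t_1\ge0$ with $3t_0=\rho_A(1)$, $t_0+t_1\le1$ and $t_1\le4A^2/\pi^2$, such that $\rho_A\ge t_0\rho_0+t_1\rho_{\pi/2}$ on $(0,\infty)$.*

*Proof.* Let $N(z)=z^{3/2}\rho(\sqrt z)$, so that $\rho_A(w)=N(A^2w^2)/w^3$. The product formula for the Bessel function $J_{3/2}$ reads
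$$\sin w-w\cos w=\frac{w^3}3\prod_n\Big(1-\frac{w^2}{z_n}\Big),\qquad z_n>\pi^2 .$$
Its logarithmic derivative gives
$$N(z)=3-z-\sum_n\frac{2z}{z_n-z}\qquad(0\le z\le\pi^2).$$
So on $[0,\pi^2]$, the function $-N'$ is a power series with positive coefficients. For $z\ge\pi^2$ it equals $3\sqrt z/(2\pi)$. Also $N$ is $C^2$, because $\rho'$ and $\rho''$ tend to $0$ as $w\uparrow\pi$. Hence $\log(-N')$ is an increasing convex function of $\log z$.

Let $z_*=\pi^2/4$ and $\kappa=A^2/z_*$. It follows that $N'(\kappa z)/N'(z)$ lies in $(0,1]$ and is nonincreasing in $z$. Set $t_1=\kappa N'(\kappa z_*)/N'(z_*)\le\kappa$. Then $N(\kappa z)-t_1N(z)$ is minimal at $z_*$, where it equals $N(A^2)=:3t_0>0$. Taking $z=z_*w^2$ gives the inequality, and taking $z=0$ gives $t_0+t_1\le1$. ∎

**Proof of Proposition 4.** Rescaling $x$ by $b$ and $y$ by $v/b$ reduces us to $b=v=1\le B$ and $\alpha=A$. Put
$$a(x)=\int f(x,y)\,dy,\qquad w(x)=|\{y:f(x,y)>0\}|.$$
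Then $\int w=1$, and $\int f_x^2\,dy\ge a'^2/w$ by Cauchy–Schwarz. By Lemma 5 it suffices to prove
$$\int\Big(\vartheta^2\frac{a'^2}w+\rho_A(w)a^2\Big)dx\ge\rho_A(1)\Big(\int a\Big)^2 \tag{5}$$
with $\vartheta=\vartheta(A)$. Integrands are taken to be zero where $w=0$.

We prove (5) for $A=0$ with $\vartheta=V_0$, and for $A=\pi/2$ with $\vartheta=\pi/5.6$. The general case then follows from Lemma 7, since $(\pi/5.6)^2<V_0^2+\pi^2/112$.

Both cases use a calibration of Maupertuis type. Given a function $\mathcal P(a,w)$, let
$$H(a,q)=\inf_{w>0}\big(\mathcal P(a,w)+q^2w\big).$$
This is nondecreasing in $q>0$, and in both cases $H(0,q)=0$. Let $[a_-,a_+]$ be the range of $a(\cdot)$. Suppose that $c>0$ and $e\ge0$ are chosen so that $\{a\ge0:H(a,c)\ge e\}=[a_-,a_+]$. Let
$$\Omega=\big\{(a,j):a\ge0,\ 0\le j<c,\ H\big(a,\sqrt{c^2-j^2}\big)\ge e\big\},$$
and let $J(a)$ be the height of $\Omega$ above $a$. Then
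$$\vartheta^2\frac{a'^2}w+\mathcal P(a,w)+c^2w\ \ge\ \vartheta^2\frac{a'^2}w+J(a)^2w+e\ \ge\ 2\vartheta J(a)|a'|+e .$$
The resulting bound also holds a.e. on $\{w=0\}$: there $a'=0$ a.e., and $e=0$ if this set is nonempty. Integrating and using $B\ge1$, we get
$$\int\Big(\vartheta^2\frac{a'^2}w+\mathcal P(a,w)\Big)\ge e+2\vartheta|\Omega|-c^2. \tag{6}$$

*The case $A=0$.* Take $\mathcal P=3a^2/w^3-2a$. With $r=\sqrt{3a}$ we have $H=\frac23(2rq^{3/2}-r^2)$. Put $r_\pm=\sqrt{3a_\pm}$, and choose $2c^{3/2}=r_-+r_+$ and $e=\frac23r_-r_+$. Then $e=\frac23hc^3$ for some $h\in[0,1]$.

For $h\le s\le1$, the section of $\Omega$ at height $j=c\sqrt{1-s^{2/3}}$ has length $\frac43c^3\sqrt{s(s-h)}$. Hence
$$|\Omega|=c^4\int_h^1\sqrt{\frac{s-h}{1-s}}\,G(s)\,ds,\qquad G(s)=\frac49s^{1/6}\sqrt{\frac{1-s}{1-s^{2/3}}}.$$
The function $G$ is increasing. Substituting $s=h+(1-h)\sigma$ shows that the integral is at least $1-h$ times its value at $h=0$. That value is $\frac43\int_0^1(1-j^2)^{3/2}dj=\pi/4$. So the right side of (6) is at least
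$$h\big(\tfrac23c^3-c^2\big)+(1-h)\big(\tfrac34c^4-c^2\big)\ge-\tfrac13 .$$
Applying this to all positive multiples of $a$ gives (5).

*The case $A=\pi/2$.* Take $\mathcal P=\rho_{\pi/2}(w)a^2$, so that $H=\frac2\pi q^2\psi\big(\frac{\pi^2a}{4q}\big)$. The ratio $s_-(h)/s_+(h)$ runs continuously from $0$ to $1$. We can therefore choose $h$ and $c$ with $a_\pm=4cs_\pm(h)/\pi^2$, and set $e=hc^2$.

By Lemma 6, the section of $\Omega$ at height $j<c\sqrt{1-h}$ has length at least $11.2\,\pi^{-2}\sqrt{(1-h)c^2-j^2}$. Thus $|\Omega|\ge2.8(1-h)c^2/\pi$, and the right side of (6) is nonnegative. Since $\rho_{\pi/2}(1)=0$, this is (5). ∎

## 3. Maximizers and their level sets

From now on we rescale so that $L=2$. Then $k_0=\mu^+-\alpha^2=\mu^-+\beta^2$.

Let $\varphi$ be the principal eigenfunction for $k(p;\mu)$, let $\chi$ be periodic and Lipschitz, and put $f=e^{-\chi}\varphi$. Testing the equation with $e^{-\chi}f$ gives the identity underlying the usual min–max formulas (compare [16]):
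$$\big(k(p;\mu)-|p|^2\big)\int f^2=\int\big(\mu+2p\cdot\nabla\chi+|\nabla\chi|^2\big)f^2-\int|\nabla f|^2. \tag{7}$$

### Structure of maximizers

The facts in this paragraph are standard [11, 14]. The map $k$ is weak-* continuous, so it has a maximizer $\mu\in\mathcal M$. Let $u>0$ be its eigenfunction; it belongs to $W^{2,q}$ for all finite $q$. Then $\mu$ maximizes $\int\mu u^2$ over $\mathcal M$. Any other maximizer of this integral has the same eigenpair, and so equals $\mu$. Hence $\mu$ is an extreme point of $\mathcal M$ and takes only the values $\mu^\pm$. Since $\mu^-<k(\mu)<\mu^+$, we have $\Delta u\ne0$ a.e. So $\{\nabla u=0\}$ and all level sets of $u$ are null. It follows that $\{\mu=\mu^+\}=\{u>t\}$ a.e. for some $t>0$.

Because $k(\mu)\ge k_0$,
$$\int_{\{u>t\}}(|\nabla u|^2-\alpha^2u^2)+\int_{\{u<t\}}(|\nabla u|^2+\beta^2u^2)=\big(k_0-k(\mu)\big)\int u^2\le0. \tag{8}$$

**Lemma 8.** *Suppose that almost every vertical slice of $\mu\in\mathcal M$ has mean $\theta\mu^++(1-\theta)\mu^-$. Then $k(\lambda e_1;\mu)\le\lambda^2+k_0$ for all $\lambda\geq0$, with equality only for horizontal corridors.*

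*Proof.* First consider a maximizer of the one-dimensional problem on the circle of length $2\ell$. The discussion above applies to it. Let the arcs of $\{u>t\}$ have lengths $2w_i$, and those of $\{u<t\}$ lengths $2w_j'$. Minimizing the energy on each arc shows that the left side of (8) is at least
$$2t^2\Big(\sum_j\beta\tanh\beta w'_j-\sum_i\alpha\tan\alpha w_i\Big).$$
Here $\sum w_i=V$ and $\sum w'_j=W$. Now $\tanh$ is subadditive and $\tan$ is strictly superadditive. By (1), the expression is positive unless $\{u>t\}$ is a single arc. So the one-dimensional maximum is $k_0$, attained only by arcs.

Apply this on each slice in (7), with $\chi=0$. This gives the inequality. Equality forces $\varphi_x=0$. Then $\mu$ depends only on $y$, and it is a corridor. ∎

### Symmetrization and level sets

Apply periodic Steiner symmetrization to $u$, first in $y$ and then in $x$. This preserves the distribution of $u$ and does not increase $\int|\nabla u|^2$ (see [1]). The result is therefore the eigenfunction of another maximizer.

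Until the end of Section 5, $u$ denotes this symmetrized eigenfunction on the quarter cell $Q=[0,1]\times[0,\ell]$. It is nonincreasing in both variables, and (8) holds on $Q$.

For $0<v<\ell$, let $U(v)$ be the level for which $E_v=\{u>U(v)\}\subset Q$ has area $v$. Thus $U(V)=t$. Since $|\{\nabla u=0\}|=0$, the coarea formula shows that $U$ and its inverse are absolutely continuous. The function $u$ is smooth away from $\{u=t\}$. By Sard's theorem, almost every $v$ is therefore *regular*, meaning that $U(v)\ne t$ is a regular value of $u$ on the torus.

For regular $v$, let $P(v)$ be the length of $\Gamma_v=\{u=U(v)\}\cap Q$, and put
$$R(v)=\Big(\int_{\Gamma_v}|\nabla u|\int_{\Gamma_v}\frac1{|\nabla u|}\Big)^{-1}\le\frac1{P(v)^2}.$$
If $G$ is Lipschitz and $\Phi=G\circ U$, the coarea formula gives
$$\int_{E_{v'}\setminus E_v}G(u)=\int_v^{v'}\Phi,\qquad \int_{E_{v'}\setminus E_v}|\nabla G(u)|^2=\int_v^{v'}\frac{\Phi'^2}R. \tag{9}$$

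Call $E_v$ a *drop*, a *band* or a *frame* if it contains, respectively, none, one or both of the corners $(1,0)$ and $(0,\ell)$. The boundary of a band joins two opposite sides of $Q$. A drop, or the complement of a frame, becomes a bounded planar set after reflection about its corner. The planar isoperimetric inequality thus gives
$$P^2\ge\pi v\ \text{ (drop)},\qquad P\ge1\ \text{ (band)},\qquad P^2\ge\pi(\ell-v)\ \text{ (frame)}. \tag{10}$$
In particular, $R\le1$ on $[1/\pi,\ell-1/\pi]$.

A drop or a band misses the top side or the right side of $Q$. A Lipschitz function vanishing outside it therefore extends by zero to a half-strip with base $B=1$ or $B=\ell$. Proposition 4 applies to this extension, after exchanging $x$ and $y$ if necessary.

## 4. The energy inside the habitat

**Proposition 9.** *If (A) holds and $W>1/\pi$, then*
$$\int_{E_V}(|\nabla u|^2-\alpha^2u^2)\ge-t^2\alpha\tan\alpha V .$$
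*Equality implies that $E_V$ is a rectangle along a side of $Q$ of length $1$.*

*Proof. Step 1: a bound for drops and bands.* For $V_\alpha\le v\le V$, put $b=1$ and $A=\alpha v$. For $0<v\le V_\alpha$, define $A\in(0,\alpha V_\alpha]$ and $b\le1$ by
$$v=\frac{A^2}{\alpha^2\vartheta(A)},\qquad b=\frac A{\alpha\vartheta(A)} .$$
The two definitions agree at $V_\alpha$, because $\vartheta(\alpha V_\alpha)=V_\alpha$. In both ranges $A=\alpha v/b<\pi/2$ and $\vartheta(A)b^2\le v$. Set $p(v)=\alpha b\tan A$ and $p(0)=0$.

Suppose that $E_v$ is not a frame. Apply (2) to $f=(u-U(v))_+$, and write $I=\int f$ and $U=U(v)$. We obtain
$$\int_{E_v}(|\nabla u|^2-\alpha^2u^2)\ge\frac{\alpha^3I^2}{b(\tan A-A)}-2\alpha^2UI-\alpha^2U^2v\ge-p(v)U^2. \tag{11}$$

If $E_V$ is not a frame, this proves the inequality. Since $V>V_\alpha$, the coefficient of $\int f_x^2$ in (2) is less than $1$. Equality therefore forces $f_x=0$, so $E_V$ is a rectangle along the base of the half-strip. If that base had length $B>1$, then (2) with $b=B$ would replace $p(V)$ by the smaller number $\alpha B\tan(\alpha V/B)$. Hence equality requires $B=1$.

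*Step 2: a Riccati inequality.* We claim that
$$p'\ge\alpha^2+\bar Rp^2,\qquad\text{where }\ \bar R(v)=\begin{cases}1/(\pi v),&v<V_\alpha,\\1,&v>V_\alpha.\end{cases} \tag{12}$$
For $v>V_\alpha$ this is an equality. For $v<V_\alpha$, put $\xi=V_0/\vartheta(A)\in(\frac12,1)$. Then
$$\frac{dp}{dA}=\frac{\xi^2\tan A+A\sec^2A}{\vartheta},\qquad\frac{dv}{dA}=\frac{A(1+\xi^2)}{\alpha^2\vartheta},\qquad\frac{p^2}{\pi v}=\frac23\xi\alpha^2\tan^2A.$$
So (12) is equivalent to
$$1+\xi^2\gamma(A)\ge\tfrac23\xi(1+\xi^2),\qquad\text{where }\ \gamma(A)=\frac{\cot A}A-\cot^2A .$$

Write $\cot A=1/A-\sum_{n\ge1}c_nA^{2n-1}$, where all $c_n>0$. Then $\gamma=1-\sum2nc_nA^{2n-2}$ is concave in $A^2$, with $\gamma(0)=\frac13$ and $\gamma(\pi/2)=0$. Hence $\gamma\ge\frac13(1-4A^2/\pi^2)$. Moreover,
$$\frac{4A^2}{\pi^2}=\frac{252}{\pi^4}(\xi^{-2}-1)\le\frac83(\xi^{-2}-1).$$
Therefore
$$1+\xi^2\gamma-\tfrac23\xi(1+\xi^2)\ \ge\ \tfrac19(1-\xi)(2\xi-1)(3\xi-1)\ \ge\ 0,$$
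which proves (12).

*Step 3: frames.* Suppose that $E_V$ is a frame. Let $v_*<V$ be the area of $\{u>\min(u(1,0),u(0,\ell))\}$. Then (11) holds at $v_*$. On $(v_*,V)$, (10) gives $R\le\hat R$, where $\hat R(v)=1/(\pi(\ell-v))<1$.

Define $\delta(v)=0$ for $v\le\ell/2$, and
$$\delta(v)=\Big(\int_{\ell/2}^v(\hat R-\bar R)\Big)_+\qquad\text{for }v>\ell/2 .$$
On $(0,V)$, the difference $\hat R-\bar R$ is positive only when $\ell/2<v<V_\alpha$. Hence $\delta'\ge\hat R-\bar R$ a.e. If $V_\alpha>\ell/2$, the logarithmic inequality in (A) says precisely that $\int_{\ell/2}^V(\hat R-\bar R)<0$. So in all cases $\delta$ vanishes near $V$, and there $\delta'>\hat R-\bar R$.

By (12), the function $\zeta=1/p-\delta$ satisfies $\zeta'\le-\alpha^2/p^2-\hat R$. It decreases to $\zeta(V)=1/p(V)>0$, so $0<\zeta\le1/p$. Thus $q=1/\zeta$ satisfies
$$q\ge p,\qquad q(V)=p(V),\qquad q'\ge\alpha^2+Rq^2\ \text{ on }(v_*,V),$$
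and the last inequality is strict near $V$. Consequently
$$\frac{U'^2}R-\alpha^2U^2+(qU^2)'\ \ge\ \frac{(U'+RqU)^2}R\ \ge\ 0,$$
and the left side is positive near $V$. Integrate over $(v_*,V)$, use (9), and add (11) at $v_*$. This gives the proposition with strict inequality. ∎

## 5. The energy outside the habitat

**Proposition 10.** *If (B) holds and $V\ge1/\pi$, then*
$$\int_{Q\cap\{u<t\}}(|\nabla u|^2+\beta^2u^2)\ge t^2\beta\tanh\beta W .$$

*Proof.* Rotate $Q$ by a half-turn, and let $F_v=\{u<U(v)\}$ be the sublevel set of area $v$. In this proof, $U$, $P$, $R$ and the words drop, band and frame refer to the sets $F_v$. Formulas (9) and (10) remain valid, and $U(W)=t$.

*Step 1: reduction to a weighted inequality.* Let $\sigma(v)=t\beta\sinh(\beta v)/\cosh(\beta W)$. Integrate the pointwise inequality
$$\frac{U'^2}R+\beta^2U^2\ge2(\sigma U)'-R\sigma^2-\frac{\sigma'^2}{\beta^2}.$$
This bounds the energy from below by $t^2\beta\tanh\beta W-\int_0^W(R-1)\sigma^2$.

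Put $W_0=\min(W,V_0)$ and $g(v)=v^{-2}\sinh^2\beta v$. The function $g$ is increasing and convex. Since $R\le1$ on $[1/\pi,W]$, it suffices to prove
$$\int_0^{W_0}g(v)\,(R(v)-1)\,v^2\,dv\le0. \tag{13}$$

*Step 2: torsion estimates.* Let $T(v)$ be the supremum of $\mathcal T(f)=\int(2f-|\nabla f|^2)$ over Lipschitz $f\ge0$ on $Q$ that vanish outside $F_v$. For areas at most $V_0$ we claim the following.

1. If $v<v'$, then $T(v')\ge T(v)+\int_v^{v'}R(s)s^2\,ds$.
2. If $F_v$ is not a frame, then $T(v)\le v^2/(2\pi)$.
3. If $v$ is regular and $R(v)>1$, then $T(v)\ge v^3/3$.
4. If $v$ is regular and $F_v$ is a band, then $T(v)-v^3/3\le(1-R(v))(V_0^3-v^3)/3$.

For claim 1, add to a test function for $F_v$ the function $G(u)$ determined by $\Phi(v')=0$ and $\Phi'(s)=-sR(s)\mathbf 1_{(v,v')}(s)$. The two gradients have disjoint supports up to a null set, so (9) gives the claim. To make $G$ Lipschitz, first restrict $\Phi'$ to the levels where $\int_{\Gamma_s}|\nabla u|\ge1/n$, and then let $n\to\infty$.

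Claim 2 follows from (3).

Claims 3 and 4 use the parallel-set method of Makai and Pólya [15]. We need the following classical fact [18]. Let a bounded simply connected planar domain have smooth boundary of length $\Lambda$. Then the areas of its inner and outer boundary layers of width $r$ are locally Lipschitz in $r$, with derivatives at most $\Lambda$ and $\Lambda+2\pi r$ respectively.

Let $d$ be a 1-Lipschitz function such that $s(r)=|\{d\le r\}|$ is Lipschitz on $[r_0,r_1]$, with $s'\le P$. Put $\phi(r)=P^{-1}\int_{\max(r,r_0)}^{r_1}s$ for $r\le r_1$, and $\phi(r)=0$ for $r>r_1$. Then
$$\mathcal T(\phi(d))\ge\int_{r_0}^{r_1}\Big(\frac{2s^2}P-\frac{s^2s'}{P^2}\Big)dr\ge\frac{s(r_1)^3-s(r_0)^3}{3P^2}. \tag{14}$$

In claim 3, (10) shows that $F_v$ is a drop with $P(v)<1$. Its reflection is a smooth star-shaped domain. Apply (14) on $F_v$, with $d$ equal to minus the distance to $\Gamma_v$. This gives $T(v)\ge v^3/(3P(v)^2)\ge v^3/3$.

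In claim 4, regard $F_v$ as a subset of its half-strip, and let $d$ be the distance to $F_v$. Reflections produce a smooth periodic band in the plane. Apply the outer layer bound to $n$ periods of this band, closed up by fixed end caps. Dividing by $n$ and letting $n\to\infty$ gives $s'\le P(v)$. Take $r_0=0$ and $s(r_1)=V_0$, and add $\phi(d)$ to a test function for $F_v$. By (14) and (3),
$$T(v)+\frac{V_0^3-v^3}{3P(v)^2}\le\frac{V_0^3}3 .$$
Since $R\le P^{-2}$, claim 4 follows.

*Step 3: comparison with the disc.* On $[0,V_0]$ define
$$S(v)=\max_{0\le v_0\le v}\int_{v_0}^v(R-1)s^2\,ds,\qquad D(v)=\frac{v^2}{2\pi}-\frac{v^3}3=\frac{v^2}3(V_0-v).$$
The function $S$ is nonnegative and Lipschitz, and $S'=(R-1)v^2$ a.e. on $\{S>0\}$.

Suppose $S(v)>0$, and let $v_0$ be the largest maximizer in its definition. There are regular values $s_n\downarrow v_0$ with $R(s_n)>1$, since otherwise $v_0$ could be increased. Claims 1 and 3 then give
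$$S(v)\le T(v)-v^3/3. \tag{15}$$
By claim 2, $S\le D$ as long as $F_v$ is not a frame. For frames, $R\le1/(\pi v)$ because $v<\ell/2$, so $S'\le D'$ wherever $S>0$. Hence $S\le D$ on all of $[0,V_0]$.

We next show that
$$S'/S\le D'/D\qquad\text{a.e. on }\{S>0\}\cap(1/\pi,V_0). \tag{16}$$
For drops and frames this follows from $S'\le D'<0$ and $S\le D$. For bands, (15) and claim 4 give
$$\frac{S'}S\le-\frac{3v^2}{V_0^3-v^3}\le-\frac{3v-2V_0}{v(V_0-v)}=\frac{D'}D .$$
The middle inequality reduces to $v^2+V_0v\le2V_0^2$.

*Step 4: proof of (13).* Since $g$ is positive and increasing, integration by parts gives
$$\int_0^{1/\pi}g\,(R-1)v^2\,dv\le g(1/\pi)S(1/\pi).$$

Suppose that $S$ vanishes at some $v_1\in[1/\pi,W_0]$. Then $\int_{1/\pi}^{v_1}(R-1)v^2\le-S(1/\pi)$. Since $R\le1$ and $g\ge g(1/\pi)$ on $[1/\pi,W_0]$, inequality (13) follows. This case includes $W_0=V_0$, because $S(V_0)\le D(V_0)=0$.

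Otherwise $W_0=W<V_0$ and $S>0$ on $[1/\pi,W]$. By (16), $S\ge\omega D$ on this interval, where $\omega=S(W)/D(W)>0$. The integral in (13) is then at most
$$g(W)S(W)-\int_{1/\pi}^Wg'S\ \le\ \omega\Big(g(W)D(W)-\int_{1/\pi}^Wg'D\Big)=\omega\Big(g(1/\pi)D(1/\pi)+\int_{1/\pi}^WgD'\Big).$$
We have $D(1/\pi)=1/(6\pi^3)$ and $D'=-v^2(1-\frac1{\pi v})$. So the last expression is nonpositive by (B). ∎

## 6. Proofs of Theorems 3 and 1

**Proof of Theorem 3.** Let $\mu$ be any maximizer of $k$. By (1), the lower bounds in Propositions 9 and 10 add up to zero. By (8), both are equalities and $k(\mu)=k_0$. So the symmetrized maximizer is a corridor.

Let $2w(x)$ be the length of the vertical slice of $\{\mu=\mu^+\}$ at $x$. The two symmetrizations preserve the distribution of $w$. If the symmetrized corridor is horizontal, then $w=V$ a.e., and $\mu$ is a corridor by Lemma 8. If it is vertical, then $\ell=1$ and $w\in\{0,1\}$ a.e. In that case $\mu$ depends only on $x$, and Lemma 8 applies with the variables exchanged.

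Now let $k_0>0$ and $\lambda=\sqrt{k_0}$. For any $\mu\in\mathcal M$, (7) with $\chi=0$ gives
$$k(\lambda e;\mu)\le\lambda^2+k(\mu)\le2k_0 .$$
Hence $c^*(e;\mu)\le2\sqrt{k_0}$. If equality holds, then $\mu$ is a corridor and $\varphi$ maximizes the Rayleigh quotient. Subtracting the two equations for $\varphi$ gives $e\cdot\nabla\varphi=0$, so $e$ is parallel to the corridor. Conversely, in that case $k(\lambda e;\mu)=\lambda^2+k_0$ for all $\lambda$, and $c^*=2\sqrt{k_0}$. ∎

**Proof of Theorem 1.** When $V>V_\alpha>\ell/2$ and $W>1/\pi$, the quantity
$$\pi(V-V_\alpha)-\log\frac{\ell^2}{4V_\alpha(\ell-V)}$$
increases with $V$ and $\ell$, and decreases with $V_\alpha$. Condition (B) is preserved when $W$ or $\beta$ increases.

(a) If $V\ge0.575$, then $\alpha<\pi/1.15$, so $V_\alpha<0.5576$. Moreover
$$\pi(0.575-0.5576)>0.054>-\log(4\cdot0.5576\cdot0.425).$$
So (A) holds whenever $V\ge0.575$ and $W>1/\pi$. This proves (a).

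(b) The barycentre of the measure $|D'|\,dv$ on $[1/\pi,W]$ is at least $(2W+1/\pi)/3$. By Jensen's inequality for $g$, the integral condition in (B) holds if
$$\Gamma(W,\beta):=\frac{g\big((2W+1/\pi)/3\big)}{g(1/\pi)}\,\big(1-6\pi^3D(W)\big)\ge1. \tag{17}$$
For $\ell=1$, we verify (A) and (B) on each row of the following table.

| $M$ | $\theta$ | $\alpha\le$ | $V_\alpha<$ | $\beta\ge$ |
|---|---|---|---|---|
| $(0,26]$ | $[0.5,\,0.522]$ | $1.57$ | $0.5$ | not needed |
| $[26,77]$ | $[0.52,\,0.522]$ | $2.05$ | $0.518$ | not needed |
| $[77,190]$ | $[0.535,\,0.54]$ | $2.3$ | $0.5302$ | $3.8$ |
| $[190,660]$ | $[0.55,\,0.56]$ | $2.5$ | $0.5418$ | $6.49$ |
| $[660,\infty)$ | $[0.575,\,0.585]$ | $\pi/1.15$ | $0.5576$ | $12.5$ |

By (1), $\alpha$ and $\beta$ increase with $M$, and $\alpha$ decreases with $\theta$. So in the first four rows it suffices to check the bound on $\alpha$ at the largest $M$ and the smallest $\theta$. Insert the tabulated $\alpha$ and $\beta=\sqrt{M/4-\alpha^2}$. The required inequality $\alpha\tan\alpha V>\beta\tanh\beta W$ follows from
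$$1.568>1.534,\qquad3.710>3.697,\qquad6.495>6.467,\qquad12.604>12.600 .$$
Each bound on $\beta$ follows from $\beta^2=M/4-\alpha^2$ at the smallest $M$ of its row, using the bound on $\alpha$ from the preceding row.

Condition (A) is immediate in row 1, and it was checked in part (a) for row 5. In rows 2, 3 and 4, its logarithmic inequality follows from
$$0.0062>0.0055,\qquad0.0150>0.0140,\qquad0.0257>0.0251 .$$
Condition (B) holds in rows 1 and 2 because $W\ge0.478>V_0$. In the other rows it follows from
$$\Gamma(0.46,3.8)>1.03,\qquad\Gamma(0.44,6.49)>1.02,\qquad\Gamma(0.415,12.5)>1.15 .$$

(c) As $M\to0$ we have $\alpha\to0$, so $V_\alpha\to V_0<\frac12$. This gives the first assertion. As $M\to\infty$ we have $\beta\to\infty$, so (17) eventually holds for each $W\in(1/\pi,V_0)$. Together with the verification of (A) in part (a), this gives the second. ∎

## 7. Proof of Theorem 2

We keep the scaling $L=2$, and put $m=M/4$ and $\lambda=\sqrt{k_0}$. Since $\alpha<\pi/(2V)$, the hypotheses say that $m$ and $\lambda$ are both large. Constants below depend only on $\theta$ and $\ell$, and $\langle\cdot\rangle$ denotes the mean in $x$.

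For $\mu\in\mathcal M$ put
$$w(x)=\frac1{2m}\int_{-\ell}^{\ell}(\mu-\mu^-)\,dy,\qquad\delta=w-V,$$
so that $\langle\delta\rangle=0$. We will find $c>0$ such that
$$k(\lambda e_1;\mu)\le\lambda^2+k_0-\tfrac c4\langle\delta^2\rangle. \tag{18}$$
This gives $c^*(e_1;\mu)\le2\sqrt{k_0}$. Equality forces $\delta=0$, and Lemma 8 then shows that $\mu$ is a horizontal corridor.

*Step 1: centring the slices.* We may assume that $\mu=\mu^+-m\mathbf 1_{\{|y|>w(x)\}}$. To see this, first let $\mu$ take only the values $\mu^\pm$. The number $k(\lambda e_1;\mu)-\lambda^2$ is the exponential growth rate in $T$ of $\int e^{T(\Delta+2\lambda\partial_x+\mu)}1$. Trotter's formula writes this integral as a limit of multiple integrals. For fixed $x$-variables, these have the form
$$\int\prod_if_i(y_i)\prod_i\mathsf h(y_i-y_{i+1})\,dy,$$
where $f_i\ge0$ and $\mathsf h$ is the heat kernel of the circle. Since $\mathsf h$ is symmetric decreasing, such an integral does not decrease when each $f_i$ is replaced by its symmetric decreasing rearrangement [2, 9]. So centring the slices does not decrease the eigenvalue.

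A general $\mu$ is a weak-* limit of two-valued functions with the same $w$, and the eigenvalue is weak-* continuous. This justifies the reduction.

*Step 2: a bound on each slice.* Let $d=W/4$, $X_+=\{\delta>3d\}$ and $X_-=\{\delta\le0\}$. Then $|X_-|>0$ and $3d|X_+|\le V|X_-|$. Define
$$\gamma=\mathbf 1_{X_+}-\frac{|X_+|}{|X_-|}\mathbf 1_{X_-}.$$
This function satisfies $\langle\gamma\rangle=0$, $|\gamma|\le C$ and $\langle|\gamma|\rangle\le C\langle\delta^2\rangle$. Let $\eta(y)$ equal $0$ for $|y|\le V+d$, equal $1$ for $|y|\ge V+2d$, and be linear in between.

On the circle of length $2\ell$, let $\varepsilon_m(w)$ be the principal eigenvalue of $\partial_y^2-m\mathbf 1_{\{|y|>w\}}$. Thus $\varepsilon_m(V)=k_0-\mu^+$. Let $\Lambda(x)$ be the principal eigenvalue of
$$\partial_y^2-m\mathbf 1_{\{|y|>w(x)\}}-K\gamma(x)\eta(y).$$
We claim that there are $K,c>0$ such that, for every $\tau>0$ and all sufficiently large $m$,
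$$\Lambda(x)\le\varepsilon_m(V)+\varepsilon_m'(V)\delta-2c\delta^2+\tau|\gamma|. \tag{19}$$

We have $\varepsilon_m(w)=-a^2$, where
$$aw=\frac\pi2-\arctan\frac a{b\tanh (b(\ell-w))},\qquad b=\sqrt{m-a^2}.$$
By the implicit function theorem, $\varepsilon_m\to\varepsilon_\infty(w)=-\pi^2/(4w^2)$ in $C^2_{\rm loc}(0,\ell)$. For $c\le1$ and large $m$, the right side of (19) is therefore at least a constant $-C_1$.

The limit $\varepsilon_\infty$ has negative second derivative and tends to $-\infty$ at $0$. Also $\varepsilon_m$ is nondecreasing in $w$. Hence, for small $c$ and large $m$,
$$\varepsilon_m(w)\le\varepsilon_m(V)+\varepsilon_m'(V)(w-V)-2c(w-V)^2\qquad(0\le w\le V+3d). \tag{20}$$
This proves (19) outside $X_+\cup X_-$.

On $X_+$, the number $\Lambda$ is at most the principal eigenvalue of $\partial_y^2-K\eta$. As $K\to\infty$, this eigenvalue tends to $\varepsilon_\infty(V+d)<\varepsilon_\infty(V)+d\,\varepsilon_\infty'(V)$. Fix $K$ so large that $\Lambda\le\varepsilon_m(V)+d\,\varepsilon_m'(V)$ on $X_+$ for large $m$. Since $\delta>3d$ there, (19) follows after decreasing $c$.

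On $X_-$ we may assume $\Lambda\ge-C_1$. Let $f$ be the $L^2$-normalized eigenfunction of the slice. Since $\eta\le\mathbf 1_{\{|y|>w\}}$, we have $\Lambda\le CK-m\int\eta f^2$. Thus $\int\eta f^2\le(CK+C_1)/m$. For large $m$ it follows that
$$\Lambda\le\varepsilon_m(w)+K|\gamma|\int\eta f^2\le\varepsilon_m(w)+\tau|\gamma| .$$
Together with (20), this proves (19).

*Step 3: averaging by the drift.* Put $Z=\varepsilon_m'(V)\delta-c\delta^2+2\tau|\gamma|$. Fix $\tau$ so small that $\langle Z\rangle\le-\frac c2\langle\delta^2\rangle$. The function
$$\chi(x,y)=-\frac1{2\lambda}\int_0^x\big(K\gamma(s)\eta(y)+Z(s)-\langle Z\rangle\big)\,ds$$
is periodic and Lipschitz, and
$$|\nabla\chi|^2\le C\lambda^{-2}\big(\delta^2+|\gamma|+\langle\delta^2\rangle\big).$$
Insert $\chi$ in (7) with $p=\lambda e_1$. Drop the term $-\int f_x^2$ and use (19) on each slice. We obtain
$$k(\lambda e_1;\mu)-\lambda^2-k_0\le\operatorname*{ess\,sup}_x\Big[-c\delta^2-\tau|\gamma|-\tfrac c2\langle\delta^2\rangle+\frac C{\lambda^2}\big(\delta^2+|\gamma|+\langle\delta^2\rangle\big)\Big].$$
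For large $\lambda$ the right side is at most $-\frac c4\langle\delta^2\rangle$. This proves (18) and the theorem. ∎
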